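\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathbf{g}}

\title{Exact filling fractions for quantum wires from Lie algebra characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castro-Alvaredo and Fring expressed the high temperature conductance of an integrable quantum wire through the inverse of a matrix $M$ built from the constant thermodynamic Bethe ansatz equations. Inverting it rank by rank, they found the filling fractions $4m/(2m+1)$. We invert $M$ in closed form for the homogeneous sine-Gordon scattering matrices of every simple Lie algebra at every level $k$, and for all $ADE$ minimal affine Toda theories. The entries are scalar products of gradients of characters, divided by $k+h$, where $h$ is the dual Coxeter number. In all four classical series we then prove the two-parameter sequence $\nu=2k/(k+h)$ for even $k$, and show that the corresponding value is irrational for every odd $k\geq3$. This sequence contains the known one as its $A_1$-case, and also every Jain fraction. As part of the argument we prove, for all simple Lie algebras, the conjecture of Kirillov and Kuniba, Nakanishi and Suzuki that quantum dimensions give the positive solution of the restricted $Q$-system.
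\end{abstract}

\section{Introduction}

The Hall conductance of a two dimensional electron gas forms plateaux at rational multiples $\nu$ of the conductance quantum \cite{TSG}. The most prominent ones belong to Jain's sequence \cite{Jain}
\begin{equation}
\nu=\frac{m}{mp\pm1},\qquad m\geq1,\quad p=2,4,6,\ldots \label{Jain}
\end{equation}
Castro-Alvaredo and Fring \cite{CF} (reviewed in \cite{CF2}) noticed that multiples of these numbers appear for quantum wires described by minimal affine Toda field theories (ATFT). Their most striking result is $\nu=(2n+2)/(n+2)$ for the $A_{2n+1}$-theory, since it comes from a matrix $M$ with irrational entries. It was obtained case by case, without a general expression for $M^{-1}$. They left open the $E$-series, non-simply laced algebras and theories related to a pair of algebras.

Here we derive one formula for $M^{-1}$, equation (\ref{main}), which holds for the homogeneous sine-Gordon (HSG) scattering matrices of all simple Lie algebras at all levels. A companion formula, (\ref{dual}), covers the dual theories, including all $ADE$ minimal ATFT. Together they give $\nu$ exactly for arbitrary charges. We use them to prove the sequence of \cite{CF}, to embed it in a two-parameter family, and to decide which members of that family are rational.

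The formula needs the solution of the constant thermodynamic Bethe ansatz (TBA) equations in terms of characters, as conjectured in \cite{Kir,KNS}. Lee \cite{Lee} proved this for the classical algebras and Gleitz \cite{Gl} in some cases of type $E$. Recently Mizuno \cite{Miz} identified the fixed points of a geometric version of the $Y$-system with the spectrum of the fusion ring. We know of no earlier proof of the character solution for all algebras, and we give one in section 3.2.

Some of our ingredients have precursors. Explicit solutions of linearised TBA equations are known for spin chains of type $A$, see e.g.~\cite{BH,IDMP}. Linear recurrences for the characters were studied in \cite{Lee2}. For classical algebras, the sums in section 3.1 and the identity in section 3.3 are commutative counterparts of the difference operators and commutation relations of Di Francesco and Kedem \cite{DFK2}. The reflection (\ref{recip}) can be viewed as Serre duality on affine Schubert varieties, cf.~\cite{Zhu}, and the cancellation in section 3.2 is familiar from level-restricted paths \cite{SS}.

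\section{The conductance matrix and the $Q$-system}

Let $N$ be the integrated TBA kernel of a diagonal scattering theory. The constant TBA equations are \cite{Zam,KM}
\begin{equation}
e^{-\varepsilon_i}=\prod_j(1+e^{-\varepsilon_j})^{N_{ij}} . \label{cTBA}
\end{equation}
We write $A=1-N$, $Y_i=e^{\varepsilon_i}$, $Y=\mathrm{diag}(Y_i)$ and $L_i=\ln(1+e^{-\varepsilon_i})$. According to \cite{CF}, the high temperature filling fraction for particles with charges $q_i$ is
\begin{equation}
\nu=-2\sum_{i,j}q_i\,(M^{-1})_{ij}\,\beta_j,\qquad M=N-1-Y=-(A+Y). \label{nu}
\end{equation}
Here $\beta_j$ is the coupling of particle $j$ to the voltage, which in \cite{CF} equals $1$ for all $j$. We have chosen the overall sign so as to reproduce the positive values quoted there. We take (\ref{nu}) as the definition of $\nu$ and do not re-examine the ultraviolet approximation behind it.

Let $\g$ be a simple Lie algebra of rank $\ell$, with Weyl group $W$, Weyl vector $\rho$, dual Coxeter number $h$ and highest root $\theta$, normalised to $(\theta,\theta)=2$. Its simple roots and fundamental weights are $\alpha_a$ and $\omega_a$. We put $t_a=2/(\alpha_a,\alpha_a)$, $\alpha_a^\vee=t_a\alpha_a$, $\omega_a^\vee=t_a\omega_a$ and $K_{ab}=(\alpha_a^\vee,\alpha_b)$.

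At level $k$ the HSG particles are $i=(a,m)$, with colour $a$ and $0<m<t_ak$. To each we attach the \emph{position} $s_i=m/t_a$, the coroot $\alpha_i^\vee=\alpha_a^\vee$ and the mirror label $\bar\imath=(a,t_ak-m)$. The $N$-matrices of \cite{CFKM} (simply laced) and \cite{Korff} (non-simply laced) then take the common form
\begin{equation}
A_{ij}=(\alpha_i^\vee,\alpha_j^\vee)\,g(s_i,s_j),\qquad g(s,s')=\min(s,s')-ss'/k . \label{A}
\end{equation}
The choice $\g=A_1$ gives the $A_{k-1}$-minimal ATFT. For simply laced $\g$ there is also a dual theory \cite{FK}, in which $A$ is replaced by $A^{-1}$ and hence $\varepsilon$ by $-\varepsilon$. At $k=2$ one has $A^{-1}=2K^{-1}$, so the dual theory is the $\g$-minimal ATFT.

The function $g$ is the Green's function of $-\partial_s^2$ on $[0,k]$ with Dirichlet conditions. For a vector $z$ define
\begin{equation}
\Phi_z(s)=\sum_jg(s,s_j)z_j\alpha_j^\vee,\qquad\text{so that}\qquad -\Phi_z''=\sum_jz_j\alpha_j^\vee\delta_{s_j},\quad (Az)_i=(\alpha_i^\vee,\Phi_z(s_i)). \label{Phi}
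\end{equation}
Then $z\cdot Az=\int|\Phi_z'|^2$, which shows that $A$ is positive definite. Equation (\ref{cTBA}) reads $AL+\ln(1-e^{-L})=0$. Its left side is the gradient of a strictly convex function on $L_i>0$, with Hessian $-M$. There is thus at most one real solution, and it obeys $Y_{\bar\imath}=Y_i$.

Next let $Q^{(a)}_m(x)$ be the $\g$-character of the Kirillov--Reshetikhin module with highest weight $m\omega_a$. We use $e^\mu(x)=e^{(\mu,x)}$, so that $\nabla e^\mu=\mu e^\mu$, and we extend $(\cdot,\cdot)$ bilinearly to complex vectors. Each $Q^{(a)}_m$ is the Weyl character $\chi_{m\omega_a}$ plus Weyl characters of lower weights. They satisfy $Q^{(a)}_0=1$ and the $Q$-system \cite{Nak,Her}
\begin{equation}
(Q^{(a)}_m)^2=Q^{(a)}_{m-1}Q^{(a)}_{m+1}+R^{(a)}_m,\qquad m\geq1 . \label{Q}
\end{equation}
Here $R^{(a)}_m$ is a product over the neighbours $b$ of $a$. A neighbour contributes $Q^{(b)}_{mt_b/t_a}$ if $t_b\geq t_a$, and $\prod_{n=0}^{t_a-1}Q^{(b)}_{\lfloor(m+n)/t_a\rfloor}$ otherwise.

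Let $\ln Q^{(a)}(s)$ interpolate linearly between the values $\ln Q^{(a)}_m$ at $s=m/t_a$. In both cases the contribution of $b$ is then $Q^{(b)}(m/t_a)^{-K_{ab}}$. We define functions of $x$ by
\begin{equation}
Y_i=\frac{Q^{(a)}_{m-1}Q^{(a)}_{m+1}}{R^{(a)}_m},\qquad
L_i=\ln\frac{(Q^{(a)}_m)^2}{Q^{(a)}_{m-1}Q^{(a)}_{m+1}},\qquad
\Phi(s)=\sum_a\alpha_a\ln Q^{(a)}(s). \label{YL}
\end{equation}
By (\ref{Q}) they obey $L_i=\ln(1+1/Y_i)$ and
\begin{equation}
-\Phi''=\sum_iL_i\alpha_i^\vee\delta_{s_i},\qquad \ln(1+Y_i)=(\alpha_i^\vee,\Phi(s_i)). \label{ode}
\end{equation}
Comparison with (\ref{Phi}) shows that (\ref{YL}) solves (\ref{cTBA}) at any point $x$ where the $Q^{(a)}_m$ with $m\leq t_ak$ are positive and $Q^{(a)}_{t_ak}=1$. We shall see that this happens at
\begin{equation}
x_0=\frac{2\pi i\rho}{\kappa},\qquad \kappa=k+h .
\end{equation}

Finally, since $\delta L_i=-Y_i^{-1}\delta\ln(1+Y_i)$, every variation $\phi=\delta\Phi$ of a solution of the $Q$-system satisfies
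\begin{equation}
\phi''=V\phi,\qquad V=\sum_iY_i^{-1}\,\alpha_i^\vee\otimes\alpha_i^\vee\,\delta_{s_i}. \label{lin}
\end{equation}
As $V$ is symmetric, the Wronskian $[\phi,\psi]=\phi'^T\psi-\phi^T\psi'$ of two matrix solutions is independent of $s$. Varying $x$ gives one $(\ell\times\ell)$-matrix solution,
\begin{equation}
F(s)=\sum_a\alpha_a\otimes\nabla\ln Q^{(a)}(s),\qquad F(0)=0,\qquad F'(0)=\sum_a\alpha_a^\vee\otimes\nabla\ln Q^{(a)}_1 . \label{F}
\end{equation}
To invert $M$ we need the Wronskian of $F$ with its mirror image.

\section{Inversion of the $M$-matrix}

We use the following results on the untwisted affine algebra of $\g$. For a dominant coweight $\lambda$, let $\mathcal D(j,\lambda)$ be the $\g$-stable Demazure module of level $j$.
\begin{enumerate}
\item[(a)] If $\lambda=\sum n_a\omega_a^\vee$, the $\g$-character of $\mathcal D(j,\lambda)$ is $\prod_a(Q^{(a)}_{t_aj})^{n_a}$. See \cite{FL}, and \cite{AK,DFK} for the agreement of current algebra and quantum affine characters.
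\item[(b)] The Demazure crystal with dominant weight $\Lambda$ and Weyl group element $w$ has character $D_we^\Lambda$, with $D_w$ as defined below. It grows with $w$ in the Bruhat order \cite{Kas}. In particular, the crystal of $\mathcal D(j,\lambda)$ contains that of $\mathcal D(j,\lambda')$ when $\lambda-\lambda'$ is a sum of positive coroots.
\item[(c)] The tensor product of the highest weight element of an integrable crystal with a Demazure crystal is a disjoint union of Demazure crystals \cite{LLM,Jos}.
\end{enumerate}

\subsection{Characters at integer positions}

We set the null root to zero, so that affine weights are $\mu+j\Lambda_0$ and $\alpha_0=-\theta$. The extended affine Weyl group consists of the elements $T_\lambda w$, with $\lambda$ a coweight, $w\in W$ and $T_\lambda(\mu+j\Lambda_0)=\mu+j\lambda+j\Lambda_0$. To the simple reflections $r_0,\ldots,r_\ell$ belong the operators
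\begin{equation}
D_a=\frac1{1-e^{-\alpha_a}}+\frac1{1-e^{\alpha_a}}\,r_a . \label{D}
\end{equation}
The operator $D_w$ is their product along a reduced word for $w$, with elements of length zero acting as themselves.

Let $v_a$ be the longest element of $WT_{\omega_a^\vee}W$ and $w_0$ that of $W$. By (a) and (b), $D_{v_a}e^{j\Lambda_0}=e^{j\Lambda_0}Q^{(a)}_{t_aj}$. We multiply out $D_{v_a}$ and use $D_{v_a}=D_{v_a}D_{w_0}$ and $wD_{w_0}=D_{w_0}$ for $w\in W$. This gives finite sums
\begin{equation}
D_{v_a}=\sum_\lambda c^a_\lambda\,T_\lambda D_{w_0},\qquad Q^{(a)}_{t_aj}=Z_a(j):=\sum_\lambda c^a_\lambda\,e^{j\lambda}. \label{exp}
\end{equation}
Only elements below $v_a$ in the Bruhat order occur, so each $\omega_a^\vee-\lambda$ is a non-negative integer combination of simple coroots. The $c^a_\lambda$ are sums of products of factors $(1-e^{\alpha})^{-1}$, with $\alpha$ a root, and are therefore regular at $x_0$. The case $j=0$ gives $\sum_\lambda c^a_\lambda=1$. We use (\ref{exp}) to define $Z_a(j)$ for all integers $j$. It remains $W$-invariant, because the sequences $j\mapsto e^{j\lambda}$ are linearly independent.

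Put $\hat\rho=\rho+h\Lambda_0$. Consider the anti-automorphism $\dagger$ which fixes functions of $x$ and sends a group element $w$ to $(-1)^{\mathrm{length}(w)}e^{-\hat\rho}w^{-1}e^{\hat\rho}$. It maps $r_a$ to $-e^{-\alpha_a}r_a$, so it fixes $D_a$, and it inverts the elements of length zero. Hence $D_w^\dagger=D_{w^{-1}}$. For the $\lambda$ in (\ref{exp}) we have
\[
T_\lambda^\dagger=\sigma_ae^{-h\lambda}T_{-\lambda},\qquad \sigma_a=(-1)^{(2\rho,\omega_a^\vee)} .
\]
Applying $D_{v_a}^\dagger$ to $e^{j\Lambda_0}$ therefore yields $\sigma_ae^{j\Lambda_0}D_{w_0}Z_a(-j-h)$, in which $D_{w_0}$ acts trivially. On the other hand, $v_a^{-1}$ is the longest element for the conjugate node, whose characters are obtained by $x\to-x$. Thus
\begin{equation}
Z_a(j;-x)=\sigma_a\,Z_a(-j-h;x),\qquad j\geq0 . \label{recip}
\end{equation}

At $x_0$ we have $e^{\kappa\lambda}=\sigma_a$ for all $\lambda$ in (\ref{exp}), and $-x_0=w_0x_0$. Equation (\ref{recip}) becomes
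\begin{equation}
Q^{(a)}_{t_aj}(x_0)=Q^{(a)}_{t_a(k-j)}(x_0)\quad(0\leq j\leq k),\qquad\text{in particular}\quad Q^{(a)}_{t_ak}(x_0)=1. \label{sym}
\end{equation}
We can also differentiate (\ref{recip}) for $j=k$. The right side is $\sigma_a\sum c^a_\lambda e^{-\kappa\lambda}$, and $\sum\nabla c^a_\lambda=0$. Since characters have real coefficients and $\bar x_0=-x_0$, we obtain
\begin{equation}
\overline{\nabla Q^{(a)}_{t_ak}(x_0)}=\kappa\,b_a(x_0),\qquad b_a:=\sum_\lambda\lambda\,c^a_\lambda . \label{grad}
\end{equation}

\subsection{Positivity}

Let $k\geq1$ and $[u]=\sin(\pi u/\kappa)$. On exponentials of level $k$ define a linear functional by
\[
\tau(e^{k\Lambda_0+\mu})=d(\mu):=(D_{w_0}e^\mu)(x_0)=\prod_{\alpha>0}\frac{[(\mu+\rho,\alpha)]}{[(\rho,\alpha)]}.
\]
For $W$-invariant $f$ it gives $\tau(e^{k\Lambda_0}f)=f(x_0)$. For dominant $\mu$, the number $d(\mu)$ is positive if $(\mu,\theta)\leq k$ and zero if $(\mu,\theta)=k+1$. Moreover $\tau$ changes sign under the $\hat\rho$-shifted action of each of $r_0,\ldots,r_\ell$. For $r_0$ this follows from $e^{\kappa w\theta}(x_0)=1$ for all $w\in W$. The terms of $(D_a-1)e^\Lambda$ thus cancel in pairs or vanish, so that $\tau D_a=\tau$.

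Now let $0\leq j\leq k$ and let $\mathcal B$ be the crystal of $\mathcal D(j,\lambda)$. Tensor it with the highest weight element of weight $(k-j)\Lambda_0$. By (c) the result is a union of Demazure crystals of level $k$, each with exactly one highest weight element. Applying (b) and $\tau$, we find
\begin{equation}
\mathrm{ch}\,\mathcal D(j,\lambda)(x_0)=\sum_{b}d(\mathrm{wt}\,b), \label{crys}
\end{equation}
where $\mathrm{wt}\,b$ is the $\g$-weight. The sum runs over those $b\in\mathcal B$ which are annihilated by the raising operators $\tilde e_1,\ldots,\tilde e_\ell$ and $\tilde e_0^{\,k-j+1}$. It is not empty, and all its terms are positive.

We take $\lambda=\omega_a^\vee$, and then compare $\lambda=2\omega_a^\vee$ with $\lambda'=2\omega_a^\vee-\alpha_a^\vee=-\sum_{b\neq a}K_{ab}\omega_b^\vee$. By (a) and (b), at $x_0$
\begin{equation}
Q^{(a)}_{t_aj}>0,\qquad (Q^{(a)}_{t_aj})^2\geq R^{(a)}_{t_aj},\qquad 0\leq j\leq k, \label{ineq}
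\end{equation}
where $R^{(a)}_0=1$. This settles the simply laced algebras.

For the others it remains to treat the short nodes $a$, with $t_a=t>1$, at non-integer positions. We proceed by induction on $j<k$, assuming that all values at positions $s\leq j$ are positive. First, $Q^{(a)}_{tj+1}\geq0$ for every short $a$. For $j\geq1$ this follows from (\ref{ineq}) and (\ref{Q}) at $m=tj$. For $j=0$ it holds because each $\chi_\mu$ in $Q^{(a)}_1$ has $(\mu,\theta)\leq(\omega_a,\theta)\leq2\leq k+1$. If $t=2$, then (\ref{Q}) at $m=2j+1$ gives $(Q^{(a)}_{2j+1})^2\geq Q^{(a)}_{2j}Q^{(a)}_{2j+2}>0$, which completes the step.

For $G_2$, write $X_j$ for the characters of the long node, and $S_j,U,U'$ for those of the short node with $m=3j,3j+1,3j+2$. We claim that $S_j^2>X_j^3$ for $0<j<k$. The range of summation in (\ref{crys}) shrinks when $k$ is lowered at fixed $j$. Equality for $(j,k)$ would therefore imply equality for $(j,j+1)$, then by (\ref{sym}) for $(1,j+1)$, and finally for $(1,2)$. But for $k=2$ we have $X_1=1+d(\theta)=1+2\cos(\pi/9)$ and $S_1=X_1^2-1$, so that $S_1^2>X_1^3$.

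The claim gives $U>0$ for $j\geq1$, while for $j=0$ we have $U=d(\omega_a)>0$. The $Q$-system contains the equations
\[
S_jU'=U^2-X_j^2X_{j+1},\qquad U'^2=US_{j+1}+X_jX_{j+1}^2 .
\]
With $S_j\geq X_j^{3/2}$, the first gives $U'>-X_j^{1/2}X_{j+1}$. The second gives $|U'|>X_j^{1/2}X_{j+1}$. Hence $U'>0$.

We have shown: \emph{For every simple Lie algebra and every $k\geq1$, the numbers $Q^{(a)}_m(x_0)$ with $0\leq m\leq t_ak$ are positive, and $Q^{(a)}_{t_ak}(x_0)=1$. The unique real solution of (\ref{cTBA}) is therefore (\ref{YL}) evaluated at $x_0$.}

\subsection{The Wronskian}

We now prove the identity of rational functions of $x$
\begin{equation}
F'(0)^TB_0=1,\qquad B_0:=\sum_a\alpha_a\otimes b_a . \label{key}
\end{equation}
The idea is to extend $B_0$ to a solution of (\ref{lin}) on the half line, and to evaluate its Wronskian with $F$ at infinity.

We work with formal power series in $u_a=e^{-\alpha_a}$, and write $\mathfrak m$ for the ideal generated by the $u_a$. The normalised characters $\tilde Q^{(a)}_m=e^{-m\omega_a}Q^{(a)}_m$ lie in $1+\mathfrak m$. They solve the case $y_a=1$ of
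\begin{equation}
(\tilde Q^{(a)}_m)^2=\tilde Q^{(a)}_{m-1}\tilde Q^{(a)}_{m+1}+y_au_a^m\tilde R^{(a)}_m,\qquad m\geq1, \label{Qy}
\end{equation}
where $\tilde R$ is the same monomial as $R$, formed from the $\tilde Q$.

The $c^a_\lambda$ are power series as well. For any root $\alpha$, one of $(1-e^{\pm\alpha})^{-1}$ lies in $\mathfrak m$ and the other in $1+\mathfrak m$. So exactly one term survives modulo $\mathfrak m$ when $D_{v_a}$ is multiplied out. As $\tilde Q^{(a)}_{t_a}\in1+\mathfrak m$, it must belong to $\lambda=\omega_a^\vee$. Thus $c^a_{\omega_a^\vee}\in1+\mathfrak m$, and all other $c^a_\lambda$ lie in $\mathfrak m$.

Treat the $y_a$ as indeterminates, and put $y^\gamma=\prod y_a^{n_a}$ for $\gamma=\sum n_a\alpha_a^\vee$. We construct a solution of (\ref{Qy}) in $\mathbb R[y][[u]]$, congruent to $1$ modulo $\mathfrak m$. At integer positions define
\begin{equation}
\tilde Q^{(a)}_{t_aj}(y)=\sum_\lambda c^a_\lambda\,e^{j(\lambda-\omega_a^\vee)}\,y^{\omega_a^\vee-\lambda},\qquad j\geq0. \label{def}
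\end{equation}
The equations at positions $j<s<j+1$ involve only variables at positions in $[j,j+1]$. Modulo $\mathfrak m$ they are solved by $1$, and their Jacobian in the variables at non-integer positions is a direct sum of Cartan matrices $A_{t_a-1}$. By Hensel's lemma they determine these variables uniquely.

It remains to check the equations at integer positions. Let $E=\sum_\gamma E_\gamma(u)y^\gamma$ be the difference of the two sides of one of them. The substitution $y_a=u_a^{t_an}$, $n\geq0$, turns (\ref{def}) into the true normalised characters with positions shifted by $n$. By uniqueness it does the same at non-integer positions. Hence $\sum_\gamma E_\gamma e^{-n\gamma}=0$ for all $n\geq0$.

Give the $u_a$ positive, rationally independent degrees. If $E\neq0$, pick the $\gamma$ with $E_\gamma\neq0$ for which $e^{-\gamma}$ has least degree. For large $n$ the lowest term of $E_\gamma e^{-n\gamma}$ cannot be cancelled, which is a contradiction. So $E=0$.

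Now put $y_a=e^{-(\alpha_a^\vee,x')}$. The functions $e^{m(\omega_a,x)+(\omega_a^\vee,x')}\tilde Q^{(a)}_m(y)$ solve (\ref{Q}), and they reduce to the characters at $x'=0$. Differentiating them there with respect to $x'$ gives a matrix solution $B(s)$ of (\ref{lin}). By (\ref{def}), $B(0)=B_0$.

Modulo $\mathfrak m^n$, all $\tilde Q^{(a)}_m(y)$ at positions $s\geq n$ equal $c^a_{\omega_a^\vee}$, which depends on neither $m$ nor $y$. At integer positions this is visible in (\ref{def}), and in between it follows from uniqueness. Since $\sum_a\alpha_a\otimes\omega_a^\vee=1$, we get $B\equiv1$, $B'\equiv0$ and $F'\equiv1$ for $s>n$. The constant $[F,B]$ is thus $1$ modulo every $\mathfrak m^n$. Evaluating it at $s=0$ gives (\ref{key}).

\subsection{The Green's function}

From now on everything is evaluated at $x_0$. There $V$ is real, non-negative and invariant under $s\to k-s$. So $H(s)=\overline{F(k-s)}$ solves (\ref{lin}) on $(0,k)$, with $H(k)=0$. By (\ref{sym}) and (\ref{grad}) we have $H(0)=\kappa B_0$, and (\ref{key}) gives
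\[
[F,H]=F'(0)^TH(0)=\kappa\,1 .
\]

Let $\mathcal G(s,s')$ be the Dirichlet Green's function of the positive operator $-\partial_s^2+V$ on $[0,k]$. Since $F'(0)$ is invertible, $\mathcal G(s,s')=F(s)X$ for $s\leq s'$, with a matrix $X$ depending only on $s'$. The Wronskian $[\mathcal G(\cdot,s'),H]$ vanishes for $s>s'$, because both functions vanish at $k$. It jumps by $-H(s')$ at $s'$. Hence $\kappa X^T=H(s')$, that is
\begin{equation}
\mathcal G(s,s')=\kappa^{-1}F(s)H(s')^T,\qquad s\leq s'. \label{G}
\end{equation}

Put $\Gamma_{ij}=(\alpha_i^\vee,\mathcal G(s_i,s_j)\alpha_j^\vee)$. The resolvent identity $\mathcal G=g-gV\mathcal G$ gives $\Gamma=A-AY^{-1}\Gamma$. Therefore
\[
\Gamma=(A^{-1}+Y^{-1})^{-1},\qquad (A+Y)^{-1}=Y^{-1}-Y^{-1}\Gamma Y^{-1}.
\]
By (\ref{ode}) we have $F(s_i)^T\alpha_i^\vee=\nabla\ln(1+Y_i)=-Y_i\nabla L_i$. We insert this into (\ref{G}), and note that the $M$-matrix of the dual theory is $-(A^{-1}+Y^{-1})$.

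In summary: \emph{For every simple Lie algebra $\g$ and every level $k$, the symmetric matrix $M$ of the HSG-model has the inverse}
\begin{equation}
(M^{-1})_{ij}=\frac{\big(\nabla L_i,\overline{\nabla L_{\bar\jmath}}\big)}{k+h}-\frac{\delta_{ij}}{Y_i},\qquad s_i\leq s_j, \label{main}
\end{equation}
\emph{where $L_i$ and $Y_i$ are the functions (\ref{YL}) at $x=2\pi i\rho/(k+h)$. For simply laced $\g$ the dual theory has}
\begin{equation}
(M_{\rm dual}^{-1})_{ij}=-\frac{\big(\nabla\ln(1+Y_i),\overline{\nabla\ln(1+Y_{\bar\jmath})}\big)}{k+h},\qquad s_i\leq s_j . \label{dual}
\end{equation}
\emph{At $k=2$, where $\bar\jmath=j$, this expresses $-M^{-1}$ of every $ADE$ minimal ATFT as a Gram matrix.}

\section{Filling fractions}

\subsection{The $2k/(k+h)$-sequence}

We begin with an example, $C_2$ at level $2$. There are three particles of the short colour and one of the long colour, with $Y=\mathrm{diag}(3/2,5/4,3/2;1/3)$. Give unit charge to the long one, and let the voltage act on the short ones. The solution of $(A+Y)z=(0,0,0;1)$ is $z=(1,4,1;15)/15$. Hence $\nu=4/5$, which is $2k/(k+h)$.

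In general we choose two colours $(a,b)$ from the following table. Nodes and the orthogonal vectors $e_i$ are labelled as in Bourbaki, and the last row is needed below.
\[
\begin{array}{c|cccc}
\g&A_{2r-1}&B_r&C_r&D_r\\ \hline
h&2r&2r-1&r+1&2r-2\\
(a,b)&(1,r)&(r,1)&(1,r)&(1,r)\\
\mu_-&e_{r+1}&\omega_r-e_1&-e_r&-e_r
\end{array}
\]
In each case $t_b=1$, $\omega_a$ is minuscule and $(\omega_a,\omega_b)=1/2$. Also $Q^{(a)}_1=\chi_{\omega_a}$ and $Q^{(b)}_m=\chi_{m\omega_b}$, see e.g.~\cite{KNS}. We set $\beta=1$ on all particles of colour $a$ and give charges $q_n$ to the particles $(b,n)$. All other couplings and charges are zero. For $\g=A_1$ there is only one colour, and this is the setting of \cite{CF}.

Let $z=(A+Y)^{-1}q$. Let $q(s)$ interpolate linearly between the $q_n$, with $q_0=q_k=0$, and put $\Delta_n=2q_n-q_{n-1}-q_{n+1}$. For $\Psi=q(s)\,\omega_b-\Phi_z$, the equation for $z$ says that $Y_iz_i=(\alpha_i^\vee,\Psi(s_i))$. With (\ref{Phi}) this gives
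\[
(-\partial_s^2+V)\Psi=\sum_n\Delta_n\omega_b\,\delta_n,\qquad\text{so}\qquad \Psi=\sum_n\Delta_n\mathcal G(\cdot,n)\,\omega_b .
\]
Also by (\ref{Phi}), $\nu=2\sum_mz_{(a,m)}=2(\omega_a,\Phi_z'(0)-\Phi_z'(k))$. From (\ref{G}) and the mirror symmetry we obtain
\begin{equation}
\nu=\sum_{n=1}^{k-1}\Delta_n(1-2\gamma_n-2\gamma_{k-n}),\qquad
\gamma_n=\kappa^{-1}\big(\nabla\ln\chi_{\omega_a},\overline{\nabla\ln\chi_{(k-n)\omega_b}}\big). \label{gam}
\end{equation}

Put $m=k-n$ and $\lambda=m\omega_b$. At $x_0$, complex conjugation turns $\nabla\ln\chi_\lambda$ into minus the same expression for the dual representation. That representation is the original one, except for $D_r$ with $r$ odd. In that case the two are exchanged by the diagram automorphism, which fixes $x_0$ and $\omega_1$. So always
\[
\kappa\gamma_n=-(\nabla\ln\chi_{\omega_a},\nabla\ln\chi_\lambda).
\]

Since $\omega_a$ is minuscule, $\chi_{\omega_a}\chi_\lambda=\chi_{\lambda+\mu_+}+\chi_{\lambda+\mu_-}$, with $\mu_+=\omega_a$ and $\mu_-$ as in the table. The radial Casimir operator $\mathcal C$ is $\nabla^2$ plus a vector field, and it has eigenvalue $(\mu,\mu+2\rho)$ on $\chi_\mu$. From $2(\nabla f,\nabla f')=\mathcal C(ff')-f\,\mathcal Cf'-f'\,\mathcal Cf$ we find
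\[
(\nabla\chi_{\omega_a},\nabla\chi_\lambda)=\sum_\pm\big\{(\lambda,\mu_\pm)+(\rho,\mu_\pm-\omega_a)\big\}\chi_{\lambda+\mu_\pm}
=\frac m2\,\chi_{\lambda+\mu_+}-\frac{m+h}2\,\chi_{\lambda+\mu_-}.
\]
In all four cases Weyl's product telescopes to $d(\lambda+\mu_+)/d(\lambda+\mu_-)=[m+h]/[m]$, which equals $[n]/[k-n]$. With $\vartheta=\pi/\kappa$ this yields
\[
4\kappa\gamma_n=h+(2k-2n+h)\,\eta_n,\qquad
\eta_n=\frac{[k-n]-[n]}{[k-n]+[n]}=\frac{\tan((k-2n)\vartheta/2)}{\tan(k\vartheta/2)} .
\]
As $\eta_{k-n}=-\eta_n$, equation (\ref{gam}) becomes, for arbitrary charges $q_n$,
\begin{equation}
\nu=\frac1{k+h}\sum_{n=1}^{k-1}\Delta_n\big\{k-(k-2n)\,\eta_n\big\}. \label{allq}
\end{equation}

Now take the charges $q_n=\min(n,k-n)$ used in \cite{CF}. For even $k$ the only non-zero $\Delta_n$ is $\Delta_{k/2}=2$. For odd $k$ the only ones are $\Delta_{(k\pm1)/2}=1$. Hence
\begin{equation}
\nu=\frac{2k}{k+h}\quad(k\text{ even}),\qquad\quad
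\nu=\frac{2(k-\eta)}{k+h},\quad \eta=\frac{\tan(\vartheta/2)}{\tan(k\vartheta/2)}\quad(k\text{ odd}). \label{seq}
\end{equation}

For odd $k\geq3$ the number $\eta$ is irrational. Indeed, $0<\eta<1$, and $i\tan(u\vartheta/2)=(\zeta^u-1)/(\zeta^u+1)$ with $\zeta=e^{i\vartheta}$. Let $c=1$ for even $\kappa$ and $c=2$ for odd $\kappa$, so that $\kappa-c$ is prime to $2\kappa$. The Galois automorphism $\zeta\to\zeta^{\kappa-c}$ sends $\eta$ to $\cot(c\vartheta/2)/\cot(ck\vartheta/2)$. This has modulus at least $1$, because $c\vartheta/2\leq ck\vartheta/2\leq\pi-c\vartheta/2$. So $\eta$ is not fixed by the automorphism.

For $\g=A_1$ and $k=2n+2$, equation (\ref{seq}) proves the value $(2n+2)/(n+2)$ of \cite{CF} for all $n$. For $\g=A_{2r-1}$ and $k=2m$ it gives $\nu=2m/(m+r)$. The choice $r=2(mp\pm1)-m$ then produces exactly (\ref{Jain}), with no extra factor.

In summary: \emph{For $\g=A_{2r-1},B_r,C_r,D_r$ at level $k\geq2$, with the voltage on colour $a$ and charges $\min(n,k-n)$ on colour $b$, the filling fraction is (\ref{seq}). It is rational if and only if $k$ is even, and then equals $2k/(k+h)$. Every rational number between $0$ and $2$ occurs.}

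\subsection{The $A$-, $D$- and $E$-series of minimal affine Toda theories}

For $\g=A_1$ we have $Q_m=[m+1]/[1]$ and $Y_m=[m][m+2]/[1]^2$. Formula (\ref{main}) then gives the inverse for the $A_{k-1}$-minimal ATFT, with $\vartheta=\pi/(k+2)$ and $m\leq n$:
\begin{equation}
-(M^{-1})_{mn}=\frac{\delta_{mn}}{Y_m}-\frac{2f_mf_{k-n}}{(k+2)Y_mY_n},\qquad f_m=(m+1)\cot((m+1)\vartheta)-\cot\vartheta .
\end{equation}
At $k=4$ its first row is $(11,-2,-1)/36$, as displayed in \cite{CF}. By (\ref{seq}), the theories of even rank $k-1$ have
\[
\nu=\frac{2\,(k+1-\sec\vartheta)}{k+2},
\]
which is irrational without exception.

For the $D$- and $E$-series the full inverse is (\ref{dual}). We record the values needed for $\beta=\mathbf 1$, where from now on $Y_a=e^{\varepsilon_a}$ refers to the ATFT itself. With $z=-M^{-1}\mathbf 1$ and $\xi=Yz$, the equations to be satisfied are
\begin{equation}
Y_a^2=\prod_{b\sim a}(1+Y_b),\qquad (K+2Y^{-1})\,\xi=K\mathbf 1, \label{tree}
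\end{equation}
and then $\nu=2q\cdot z=(Kq)\cdot(\mathbf 1-\xi)$. Both equations have unique solutions with $Y_a>0$, so the values below can be verified by substitution. The $Y_a$ are known from \cite{KM}.

For $D_\ell$ we have $Y_a=a(a+2)$ for $a\leq\ell-2$ and $Y_{\ell-1}=Y_\ell=\ell-1$. Correspondingly
\[
z_a=\frac1{a(a+1)(a+2)}-\frac1{3\ell(\ell-1)},\qquad z_{\ell-1}=z_\ell=\frac{\ell+1}{3\ell(\ell-1)} .
\]
The charges $q_a=a$ and $q_{\ell-1}=q_\ell=q$ give
\begin{equation}
\nu=\frac{2(\ell-2)}{3\ell}+\frac{4q(\ell+1)}{3\ell(\ell-1)} .
\end{equation}
This contains both $D$-sequences of \cite{CF}. For $q=(\ell-1)/4$ it equals $(\ell-1)/\ell$ at every rank, even or odd. The irrational values mentioned there for even rank cannot arise from rational charges.

For the $E$-series put $\lambda=2\cos(\pi/7)$ and $\mu=\lambda^2-1$. In Bourbaki's labelling the solutions of (\ref{tree}) are
\[
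\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cc|cc|cc}
&\multicolumn{2}{c|}{E_6}&\multicolumn{2}{c|}{E_7}&\multicolumn{2}{c}{E_8}\\
a&Y_a&\xi_a&Y_a&\xi_a&Y_a&\xi_a\\ \hline
1&\lambda+\mu&\frac{2\lambda+2\mu-5}{7}&\frac{5+3\sqrt5}{2}&\frac{14\sqrt5-25}{15}&5+4\sqrt2&\frac{\sqrt2}{4}\\
2&1+2\lambda+\mu&\frac{54\lambda-24\mu-41}{7}&6+3\sqrt5&\frac{28\sqrt5-55}{30}&16+12\sqrt2&\frac{27\sqrt2-38}{2}\\
3&1+3\lambda+4\mu&\frac{7+4\lambda-6\mu}{7}&\frac{33+15\sqrt5}{2}&\frac{2-\sqrt5}{15}&56+40\sqrt2&\frac{\sqrt2-3}{7}\\
4&5+9\lambda+11\mu&\frac{27-26\lambda+4\mu}{49}&80+36\sqrt5&\frac{40-27\sqrt5}{45}&543+384\sqrt2&\frac{1-3\sqrt2}{4}\\
5&Y_3&\xi_3&27+12\sqrt5&-\frac{\sqrt5}{15}&152+108\sqrt2&\frac{5\sqrt2-10}{6}\\
6&Y_1&\xi_1&8+4\sqrt5&\frac{\sqrt5}{15}&42+30\sqrt2&\frac{8-9\sqrt2}{28}\\
7&&&2+\sqrt5&\frac{5+4\sqrt5}{30}&11+8\sqrt2&\frac{2-\sqrt2}{4}\\
8&&&&&2+2\sqrt2&\frac{7\sqrt2-8}{4}
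\end{array}
\]

In summary: \emph{With the charges $\min(n,k-n)$, the $A_{k-1}$-minimal ATFT has a rational filling fraction precisely at odd rank. The $D_\ell$-theories have one for all rational charges. For $E_7$ and $E_8$ the rational charges with rational $\nu$ form a hyperplane, and for $E_6$ a subspace of codimension two, determined by the table.}

\section{Conclusions}

We have inverted the matrix governing the high temperature conductance for all HSG scattering matrices and their simply laced duals. The inverse is obtained from the Green's function of the linearised $Q$-system. The gradients of the characters solve that system, and their Wronskian equals $k+h$, which is the origin of the denominators in the filling fractions.

This also explains how a matrix with irrational entries can give a rational answer. The charges of \cite{CF} have a single kink. For even $k$ it lies at the midpoint $k/2$, where the two channels in $\chi_{\omega_a}\chi_\lambda$ have equal quantum dimension, so that only their rational Casimir eigenvalues remain. Since the resulting family contains every rational number between $0$ and $2$, the mechanism does not single out Jain's fractions, and we draw no conclusion about the Hall effect from it.

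The results have two limitations. They are exact statements about the expression (\ref{nu}), whose derivation from the full TBA equations we have taken from \cite{CF}. They also cover pairs of algebras only when one member is of type $A$, because the method uses that Dynkin diagram as the interval $[0,k]$. Pairs of $D$- and $E$-type algebras remain open, as do the non-simply laced affine Toda theories with coupling dependent scattering matrices.

\end{document}
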